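\documentclass[10pt,reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\weak}{\overset{*}{\rightharpoonup}}
\newcommand{\step}[2]{\par\medskip\noindent\fbox{\textbf{Step #1:} #2}\par\medskip\noindent\ignorespaces}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{QUE}[Teo]{Question}
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{lem}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[Teo]{Remark}

\title[Truncation and semicontinuity for positive matrix fields]{Truncation and semicontinuity for divergence-free fields of positive matrices}
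\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an integrable field of positive semi-definite symmetric matrices on $\T^n$ whose divergence is small in $W^{-1,1}$. We prove that $A+\eps\Id$ coincides, outside a small set, with a bounded field which is positive semi-definite, exactly divergence-free and has the same mean. All bounds are polynomial in $\eps$. Consequently, Young measures generated by approximately divergence-free positive fields satisfy Jensen's inequality for every non-negative Div-quasiconcave integrand. By the same duality method we show that, on the cone $X_p$ of positive $L^p$ fields with measure divergence, Div-quasiconcavity characterizes weak upper semicontinuity along $p$-equi-integrable sequences for every $1\le p<\infty$. This removes, for the positive cone, the restriction $p>n$ of Skipper and Wiedemann. Finally, every non-negative Div-quasiconcave integrand is bounded by a multiple of $1+|A|+\det^{\frac1{n-1}}A$, and the description of the Lebesgue and singular parts given by De Rosa and Tione for the determinant holds for all such integrands.
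\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49J45, 15B48, 47H05, 35Q31.}

\section{Introduction}

A basic problem in the calculus of variations is to decide when an energy $\int f(u)\,dx$ is weakly semicontinuous along solutions of a linear system $\mathcal Au=0$. For operators of constant rank, I.~Fonseca and S.~M\"uller \cite{FM} reduced it to an inequality for periodic solutions. Their proof localizes the sequence near a point and then repairs the equation by a Fourier projection. In many applications, however, $u$ must also take values in a convex set, and $f$ is defined only there. The projection does not respect this set.

The main example is the divergence on the cone $\Sym^+(n)$ of positive semi-definite symmetric matrices, $n\ge2$. We write $\overline B\doteq\int_{\T^n}B\,dx$, and call a continuous $f:\Sym^+(n)\to\R$ \emph{Div-quasiconcave} if
\begin{equation}\label{qc}
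\int_{\T^n}f(B)\,dx\le f(\overline B)\qquad\text{for all }B\in C^\infty(\T^n;\Sym^+(n))\text{ with }\dv B=0 .
\end{equation}
D.~Serre \cite{Ser} discovered that $\det^{\frac1{n-1}}$ has this property, and derived from it new a priori estimates in gas dynamics. The semicontinuity of the associated energy was studied by L.~De~Rosa, Serre and R.~Tione \cite{DST} on
\[
X_p\doteq\{A\in L^p(\T^n;\Sym^+(n)):\ \dv A\text{ is a finite measure}\}.
\]
Here $A_k\rightharpoonup A$ in $X_p$ means weak convergence in $L^p$ together with $\dv A_k\weak\dv A$. That result was later refined as follows.

\begin{Teo}[De Rosa--Tione {\cite[Thms.~1.3 and 1.5]{DT}}]\label{t:DT}
Let $A_k\rightharpoonup A$ in $X_1$ and $\det^{\frac1{n-1}}A_k\weak h\,dx+\mu^s$, with $\mu^s$ singular. Then $h\le\det^{\frac1{n-1}}A$ a.e. If in addition
\begin{equation}\label{crit}
|A_k|\rightharpoonup u\text{ in }L^1\text{ for some }u\in L^{\frac n{n-1}}(\T^n),\qquad|\dv A_k|\weak\omega,
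\end{equation}
then $\mu^s\le C(n)\sum_x\omega(\{x\})^{\frac n{n-1}}\delta_x$.
\end{Teo}

The semicontinuity proofs in \cite{DST,DT} avoid projections by solving a Monge--Amp\`ere equation, and so they apply only to the determinant. General integrands were considered by J.~Skipper and E.~Wiedemann, who allow any operator of constant rank and any convex set with interior points. In the present setting their theorem reads:

\begin{Teo}[Skipper--Wiedemann \cite{SW}]\label{t:SW}
Let $p>n$, and let $f$ be Div-quasiconcave with $|f(X)|\le C(1+|X|^r)$ for some $r<p$. Then $\int f(A)\,dx$ is upper semicontinuous along divergence-free sequences which converge weakly in $X_p$.
\end{Teo}

The condition $p>n$ makes the localization error small in $L^\infty$. It excludes the critical exponent $\frac n{n-1}$, and also the exponent $1$, which is the one provided by the conservation of mass and energy. Moreover, both theorems ask more of the divergence than a typical approximation gives. In a vanishing viscosity limit, for instance, one only knows that $\dv A_k=\dv F_k$ with $F_k\to0$. We are led to the following question.

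\begin{QUE}\label{que}
Can an approximately divergence-free positive field be made divergence-free, without leaving the cone and with only an $L^1$ bound at hand? Does \eqref{qc} alone imply upper semicontinuity in $X_p$ when $p\le n$?
\end{QUE}

We answer both parts affirmatively. Set
\[
\|\dv A\|_{W^{-1,1}}\doteq\sup\Big\{\int_{\T^n}(A,Dw)\,dx:\ w\in\mathrm{Lip}(\T^n;\R^n),\ |Dw|\le1\Big\},
\]
which is at most $\|F\|_{L^1}$ whenever $\dv A=\dv F$. Our main result is the following.

\begin{Teo}[Truncation inside the cone]\label{t:main}
There are dimensional constants $c,C>0$ with the following property. Let $\eps\in(0,1)$, and let $A\in L^1(\T^n;\Sym^+(n))$ satisfy
\[
\|A\|_{L^1}\le1,\qquad\|\dv A\|_{W^{-1,1}}\le c\,\eps^{16}.
\]
Then there exists $B\in L^\infty(\T^n;\Sym^+(n))$ such that
\[
\dv B=0,\qquad\overline B=\overline A+\eps\Id,\qquad|\{B\ne A+\eps\Id\}|\le\eps,\qquad\|B\|_{L^\infty}\le C\eps^{-8n-13}.
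\]
\end{Teo}

No equi-integrability is assumed. If $E\doteq\{B\neq A+\eps\Id\}$, then positivity and the equality of the means give
\[
\|B-A\|_{L^1}\le\sqrt n\,\eps+2\int_E\tr(A+\eps\Id)\,dx,
\]
so for equi-integrable families the correction is also small in $L^1$. Applying Serre's inequality to $B$, we find that it is stable under $L^1$ perturbations, with its sharp constant:
\[
\int_{\T^n\setminus E}{\det}^{\frac1{n-1}}A\,dx\le{\det}^{\frac1{n-1}}(\overline A+\eps\Id).
\]
More generally, an approximate constraint produces no oscillations beyond those of exact periodic solutions.

\begin{Teo}[Young measures]\label{t:YM}
Let $A_k\in L^1(\T^n;\Sym^+(n))$ converge weakly-$*$ to a measure whose absolutely continuous part is $A\,dx$, and let $\{A_k\}_k$ generate the Young measure $\{\nu_x\}_x$. Assume that
\begin{equation}\label{approx}
\dv A_k=\dv F_k+\sigma_k,\qquad\|F_k\|_{L^1}\to0,\qquad\sup_k\|\sigma_k\|_{\mathcal M}<\infty .
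\end{equation}
Then for a.e.\ $a\in\T^n$ there are divergence-free fields $B_j\in L^\infty(\T^n;\Sym^+(n))$ with
\[
\overline{B_j}\to A(a)\qquad\text{and}\qquad\int_{\T^n}g(B_j)\,dx\to\langle\nu_a,g\rangle\quad\forall g\in C_c(\Sym^+(n)).
\]
In particular, $\langle\nu_a,f\rangle\le f(A(a))$ for every Div-quasiconcave $f\ge0$.
\end{Teo}

We turn to the second part of Question \ref{que}. The next theorem extends Theorem \ref{t:SW} to all exponents and to fields whose divergence is a measure.

\begin{Teo}[Semicontinuity for all exponents]\label{t:usc}
Let $1\le p<\infty$, and let $f:\Sym^+(n)\to\R$ be continuous with $|f(X)|\le C(1+|X|^p)$. Then $f$ is Div-quasiconcave if and only if
\[
\limsup_{k\to\infty}\int_{\T^n}f(A_k)\,dx\le\int_{\T^n}f(A)\,dx
\]
whenever $A_k\rightharpoonup A$ in $X_p$ and $\{|A_k|^p\}_k$ is equi-integrable.
\end{Teo}

For non-negative integrands no growth condition is needed, and concentrations can be described too.

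\begin{Teo}[Lebesgue and singular parts]\label{t:parts}
Let $f\ge0$ be Div-quasiconcave. There is a constant $C_f$ such that
\begin{equation}\label{domin}
f(X)\le C_f\big(1+|X|+{\det}^{\frac1{n-1}}X\big)\qquad\forall X\in\Sym^+(n).
\end{equation}
If $A_k\rightharpoonup A$ in $X_1$, then $\{f(A_k)\}_k$ is bounded in $L^1$. If $f(A_k)\weak h\,dx+\mu^s$ with $\mu^s$ singular, then $h\le f(A)$ a.e. Under \eqref{crit} we also have
\[
\mu^s\le C(n)\,C_f\sum_x\omega(\{x\})^{\frac n{n-1}}\delta_x .
\]
\end{Teo}

By \eqref{domin}, no non-negative Div-quasiconcave integrand yields more integrability than Serre's. The bound on $h$ is proved without the Monge--Amp\`ere equation, and gives a short new proof of the first half of Theorem \ref{t:DT} from Serre's inequality. The bound on $\mu^s$ is deduced from \eqref{domin} and the second half of that theorem.

As an application, the gain of integrability found in \cite{Ser} for the Euler equations is inherited by the Young measure of any inviscid limit.

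\begin{Cor}\label{c:fluid}
Let $\Omega\subset\R\times\R^d$ be open and $\gamma\ge1$. Let $\varrho_k\ge0$ and $u_k$ solve
\[
\partial_t\varrho_k+\dv_x(\varrho_ku_k)=0,\qquad\partial_t(\varrho_ku_k)+\dv_x(\varrho_ku_k\otimes u_k+\varrho_k^\gamma\Id)=\dv_x\Sigma_k
\]
in the sense of distributions. Assume that $\varrho_k|u_k|^2+\varrho_k^\gamma$ is bounded in $L^1_{\rm loc}(\Omega)$ and that $\Sigma_k\to0$ in $L^1_{\rm loc}(\Omega)$. If $\{\varrho_k\}_k$ generates the Young measure $\{\nu_{t,x}\}$, then $\int_0^\infty s^{\gamma+\frac1d}\,d\nu_{t,x}(s)\in L^1_{\rm loc}(\Omega)$.
\end{Cor}

Let us compare Theorem \ref{t:main} with earlier truncation results. Lipschitz truncation entered semicontinuity theory in \cite{AF,Zha}, and a version for symmetric divergence-free fields in dimension three is proved in \cite{BGS}. These constructions do not preserve a sign. M\"uller \cite{Mul} truncated gradients near a \emph{compact} convex set, and \cite{Gal} extends this to other operators. For cones, a planar determinant estimate which tolerates $L^1$ errors, with a non-sharp constant, is used in \cite{DP}, and equi-integrability results are obtained in \cite{GR}.

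We never construct $B$ by hand. Positive divergence-free fields are dual to monotone maps, a fact exploited for instance in \cite{CW}, and we perform the truncation on the dual side. There it is possible, because Minty's change of variables \cite{Min} turns the extension of a monotone map into an application of Kirszbraun's theorem. The resulting Proposition \ref{p:mono} is akin to the Lusin theorem for convex functions in \cite{AH}, but it applies to maps which are neither gradients nor exactly monotone. Truncating one factor in order to absorb $W^{-1,1}$ errors is an idea from \cite{CDM}, and the last step of our proof adapts Alberti's Lusin-type theorem \cite{Alb}.

The method is tied to the positive cone, and we do not settle Question \ref{que} for arbitrary convex sets or operators. We also do not know whether Theorem \ref{t:usc} holds for $p>1$ under \eqref{approx} alone. The exponents in Theorem \ref{t:main} have not been optimized.

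Theorem \ref{t:main} is proved in Sections \ref{s:mono} and \ref{s:trunc}, Theorem \ref{t:YM} in Section \ref{s:YM}, and the remaining results in Section \ref{s:usc}. Appendix \ref{app} contains the Lusin-type lemma.

\section{Notation and technical preliminaries}

Functions and measures on $\T^n=\R^n/\Z^n$ are regarded as periodic objects on $\R^n$, and $Q\doteq(0,1)^n$. Integrals and norms are over $\T^n$ unless otherwise stated. Scalar products of vectors and of matrices are written $(\cdot,\cdot)$, with norm $|\cdot|$, and $\|\cdot\|_{\mathcal M}$ is the total variation. For $X\in\Sym(n)$ we write $X=X_+-X_-$, where $X_\pm\ge0$ and $X_+X_-=0$. The letters $c,C$ denote positive constants depending only on $n$, and on $p$ where it appears. We let $\rho_r$ be a radial mollifier supported in $B_r$, and $Mg(x)\doteq\sup_{r>0}\fint_{B_r(x)}|g|$.

By mollification, \eqref{qc} extends to bounded measurable $B$. It extends to $B\in L^p$ if $|f(X)|\le C(1+|X|^p)$.

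\subsection{Symmetric gradients}
We set $e(v)\doteq\frac12(Dv+Dv^T)$. A map $v:\R^n\to\R^n$ has \emph{slope} $L\in\Sym(n)$ if $v(x)-Lx$ is periodic. In this case $L=\int e(v)\,dx$. The map is \emph{monotone} if $(v(x)-v(y),x-y)\ge0$ for all $x,y$. A Lipschitz monotone map has $e(v)\ge0$ a.e.

We use three classical facts, see \cite{Tem} for the first two. If $v$ is smooth on a ball $B_r(x)$, there is an affine map $\pi$ with
\begin{equation}\label{KP}
\int_{B_r(x)}|v-\pi|\,dy\le Cr\int_{B_r(x)}|e(v)|\,dy .
\end{equation}
For periodic $v$ one has $\|v-\overline v\|_{L^1}\le C\|e(v)\|_{L^1}$, and any family of periodic maps on which $\|v\|_{L^1}+\|e(v)\|_{L^1}$ is bounded is precompact in $L^1$. Finally, for $v\in C_c^\infty(\R^n;\R^n)$ and $t>0$,
\begin{equation}\label{CZ}
\Big|\Big\{\sup_{r>0}|D(v*\rho_r)|>t\Big\}\Big|\le\frac Ct\|e(v)\|_{L^1(\R^n)} .
\end{equation}
Indeed $\Delta v=2\dv e(v)-D\tr e(v)$, so $Dv$ is a combination of second order Riesz transforms of $e(v)$. Thus \eqref{CZ} follows from the weak $(1,1)$ bounds for $M$ and for maximal singular integrals \cite[Chs.~I--II]{Ste}.

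\subsection{A separation lemma}
\begin{lem}\label{l:sep}
Let $\mathcal C$ be a non-empty, convex and weakly-$*$ compact set of $\Sym(n)$-valued measures on $\T^n$, and let $\mathcal V$ be a linear subspace of $C^0(\T^n;\Sym(n))$. Suppose that for every $G\in\mathcal V$ there is $S\in\mathcal C$ with $S(G)\le0$. Then some $S\in\mathcal C$ vanishes on $\mathcal V$.
\end{lem}
\begin{proof}
Otherwise $\mathcal C$ is disjoint from the weakly-$*$ closed subspace $\mathcal V^\perp$. By Hahn--Banach there is a continuous $G$, annihilated by $\mathcal V^\perp$, with $\min_{S\in\mathcal C}S(G)>0$. Such a $G$ lies in the uniform closure of $\mathcal V$. Since $\mathcal C$ is bounded, a nearby element of $\mathcal V$ contradicts the assumption.
\end{proof}

\subsection{Localization}\label{s:loc}
Suppose we are given countably many sequences of non-negative measures $\mu_k^i\weak h^i\,dx+\mu^{i,s}$, with $\mu^{i,s}$ singular. By differentiation of measures and a diagonal argument, for a.e.\ $a\in\T^n$ there are $R_j\to0$ and $k_j\to\infty$ such that
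\begin{equation}\label{blow}
R_j^{-n}\mu^i_{k_j}(a+R_j\,\cdot)\weak h^i(a)\,dx\qquad\text{locally in }\R^n,\text{ for every }i .
\end{equation}
After passing to a subsequence, we may also apply this to bounded sequences of signed or matrix-valued measures, by splitting the entries into positive and negative parts.

In our proofs the list will contain $A_k$, and we write $\tilde A_j(x)\doteq A_{k_j}(a+R_jx)$, so that $\tilde A_j\weak A(a)$. Given $\varphi\in C_c^\infty(Q)$ with $0\le\varphi\le1$, we define
\begin{equation}\label{Sj}
S_j\doteq\varphi\tilde A_j+(1-\varphi)A(a)\quad\text{on }Q
\end{equation}
and extend it periodically. Then $S_j\ge0$ and $\overline{S_j}\to A(a)$. In particular $\{S_j\}_j$ is bounded in $L^1$.

\section{Lipschitz approximation of almost monotone maps}\label{s:mono}

We start with a known estimate for maps of bounded deformation, compare \cite{Haj,ACD}. We prove it in the form we need.

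\begin{lem}\label{l:T}
Let $v$ be a smooth map with slope $L$ and $\|e(v)\|_{L^1}\le1$. Then the periodic function
\[
T(x)\doteq\sup_{r>0}\frac1r\fint_{B_r(x)}|v(y)-v(x)|\,dy
\]
satisfies $|\{x\in\T^n:T(x)>t\}|\le C/t$ for all $t>0$.
\end{lem}
\begin{proof}
We have $|L|\le1$, and after adding a constant to $v$ we may assume $\|v-Lx\|_{L^1}\le C$. Let $v_{x,r}$ be the average of $v$ on $B_r(x)$, and set $\alpha(x,r)\doteq r^{-1}\fint_{B_r(x)}|v-v_{x,r}|$. For $r\ge1$ we have $\alpha(x,r)\le C$. For $r\le1$, the map $\pi$ in \eqref{KP} satisfies
\[
|D\pi-D(v*\rho_r)(x)|=|(\pi-v)*D\rho_r(x)|\le C\,Me(v)(x),
\]
whence $\alpha(x,r)\le C\big(Me(v)(x)+|D(v*\rho_r)(x)|\big)$. Summing over dyadic radii gives $|v(x)-v_{x,r}|\le Cr\sup_s\alpha(x,s)$. Therefore
\[
T\le C\Big(1+Me(v)+\sup_{r\le1}|D(v*\rho_r)|\Big).
\]
To conclude, use the maximal inequality and apply \eqref{CZ} to $\psi v$, where $\psi$ is a fixed cut-off equal to $1$ on $[-2,3]^n$.
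\end{proof}

The key point in the next statement is that $w$ is monotone everywhere, including the set where it differs from $v+\eta x$.

\begin{prop}\label{p:mono}
There is $c_0=c_0(n)>0$ such that the following holds. Let $\eta\in(0,1)$, and let $v$ be a smooth map with slope $L$ and
\[
\|e(v)\|_{L^1}\le1,\qquad\|e(v)_-\|_{L^1}\le c_0\eta^{2n+2}.
\]
Then there is a monotone, $C\eta^{-3}$-Lipschitz map $w$ with slope $L+\eta\Id$ such that
\[
|\{x\in\T^n:\ w(x)\ne v(x)+\eta x\}|\le\eta .
\]
\end{prop}

\begin{proof}
Set $g\doteq|e(v)_-|$ and $u(x)\doteq v(x)+\eta x$.

\step{1}{the good set}
By Lemma \ref{l:T} we can choose $t=C/\eta\ge1$ with $|\{T>t\}|\le\eta/2$. Define
\[
s\doteq\frac{\eta}{8t},\qquad\beta\doteq\frac\eta4\Big(\frac s2\Big)^n,\qquad G\doteq\{x\in\R^n:\ T(x)\le t,\ Mg(x)\le\beta\}.
\]
Since $\beta\ge c\,\eta^{2n+1}$, the maximal inequality gives $|\{Mg>\beta\}|\le\eta/2$ if $c_0$ is small. Thus $G$ is periodic and $|\T^n\setminus G|\le\eta$. In particular $G$ is not empty.

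\step{2}{two-point estimates}
Let $x,y\in G$ and $r\doteq|x-y|>0$. Averaging $|v(x)-v(y)|\le|v(x)-v(z)|+|v(z)-v(y)|$ over $z\in B_r(x)\subset B_{2r}(y)$, we get
\begin{equation}\label{lip}
|u(x)-u(y)|\le Kr,\qquad K\doteq C/\eta .
\end{equation}
Next, for every $z$,
\[
\big(v(y+z)-v(x+z),y-x\big)\ge-r^2\int_0^1g\big(x+z+\tau(y-x)\big)\,d\tau .
\]
We average this over $z\in B_{sr}$. The averages of $v$ on $B_{sr}(x)$ and $B_{sr}(y)$ differ from $v(x)$ and $v(y)$ by at most $tsr$. Each ball $B_{sr}(x+\tau(y-x))$ lies in $B_{2r}(x)$, so the average of $g$ on it is at most $(2/s)^n\beta=\eta/4$. Hence $(v(y)-v(x),y-x)\ge-(2ts+\eta/4)r^2=-\eta r^2/2$, that is,
\begin{equation}\label{mon}
\big(u(y)-u(x),y-x\big)\ge\frac\eta2r^2 .
\end{equation}

\step{3}{extension}
Let $N\doteq K^2/\eta\le C\eta^{-3}$. By \eqref{lip} and \eqref{mon}, $|u(y)-u(x)|^2\le2N(u(y)-u(x),y-x)$ on $G$. Expanding the square, this is equivalent to
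\[
|u(y)-u(x)-N(y-x)|\le N|y-x|\qquad\forall x,y\in G .
\]
By Kirszbraun's theorem \cite[2.10.43]{Fed}, the restriction of $u(x)-Nx$ to $G$ has an $N$-Lipschitz extension $\Phi:\R^n\to\R^n$. The map $w_0(x)\doteq\Phi(x)+Nx$ is monotone, $2N$-Lipschitz and equal to $u$ on $G$.

\step{4}{periodicity}
Let $L'\doteq L+\eta\Id$. The Lipschitz map $w_0(x)-L'x$ is bounded on $G$. Every point is within distance $\sqrt n$ of $G$, so this map is bounded on $\R^n$. Consider
\[
w_m(x)\doteq m^{-n}\sum_{z\in\{1,\dots,m\}^n}\big(w_0(x+z)-L'z\big).
\]
Each summand is monotone, $2N$-Lipschitz and equal to $u$ on $G$, and hence so is $w_m$. For each coordinate vector $e_i$, the sum defining $w_m(x+e_i)-w_m(x)-L'e_i$ telescopes and is $O(1/m)$. Any locally uniform limit $w$ of a subsequence has the required properties.
\end{proof}

\section{Truncation inside the cone}\label{s:trunc}

\subsection{A divergence-free majorant}
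We first dominate most of $A$ by a bounded divergence-free field with almost the same mean.

\begin{prop}\label{p:dom}
Let $\eps\in(0,1)$, and let $A\in L^1(\T^n;\Sym^+(n))$ satisfy $\|A\|_{L^1}\le1$ and $\|\dv A\|_{W^{-1,1}}\le c\,\eps^4$. Then there are measurable $\theta$ and $P$ with
\begin{equation}\label{adm}
0\le\theta\le\mathbf 1_{\{|A|\le2/\eps\}},\qquad\int(1-\theta)\,dx\le\eps,\qquad P\ge0,\qquad|P|\le\Lambda\doteq C\eps^{-2n-3},
\end{equation}
such that $\theta A+P$ is divergence-free and has mean $\overline A+\eps\Id$.
\end{prop}

\begin{proof}
Let $\mathcal C$ be the set of the fields $\theta A+P-\overline A-\eps\Id$ with $(\theta,P)$ as in \eqref{adm}. It is convex and weakly-$*$ compact, and it is not empty because $|\{|A|>2/\eps\}|\le\eps/2$. Let $\mathcal V$ be the space of the fields $e(v)$, where $v$ is smooth and has an arbitrary slope. An element of $\mathcal C$ which vanishes on $\mathcal V$ has zero divergence and zero mean. By Lemma \ref{l:sep}, it is therefore enough to find, for each smooth $v$ with slope $L$ and $\|e(v)\|_{L^1}=1$, a pair satisfying \eqref{adm} and
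\begin{equation}\label{goal}
\int(\theta A+P,e(v))\,dx\le(\overline A+\eps\Id,L).
\end{equation}
Put $\eta\doteq\eps/(4\sqrt n)$ and $b\doteq\|e(v)_-\|_{L^1}$. We may assume $c_0\le1$.

Suppose first that $b>c_0\eta^{2n+2}$. Take $\theta\doteq\mathbf 1_{\{|A|\le2/\eps\}}$ and $P\doteq\Lambda\,e(v)_-/|e(v)_-|$, with $P=0$ where $e(v)_-=0$. The left hand side of \eqref{goal} is at most $2/\eps-\Lambda b$. The right hand side is at least $-1-\sqrt n$, since $|L|\le1$. So \eqref{goal} holds if the constant in $\Lambda$ is large enough.

Suppose now that $b\le c_0\eta^{2n+2}$. Then
\begin{equation}\label{trace}
\tr L=\int\big(\tr e(v)_+-\tr e(v)_-\big)\,dx\ge1-b-\sqrt n\,b\ge\tfrac12 .
\end{equation}
Let $w$ be given by Proposition \ref{p:mono}. Take $P\doteq0$, and let $\theta$ be the indicator function of $\{w=v+\eta x\}\cap\{|A|\le2/\eps\}$, so that \eqref{adm} holds. Almost everywhere on this set $e(w)=e(v)+\eta\Id$. Moreover $(A,e(w))\ge0$ a.e.\ on $\T^n$, because both matrices are positive semi-definite. Consequently
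\begin{align*}
\int\theta\,(A,e(v))\,dx\le\int(A,e(w))\,dx
&\le(\overline A,L+\eta\Id)+C\eta^{-3}\|\dv A\|_{W^{-1,1}}\\
&\le(\overline A,L)+\frac\eps4+\frac\eps4,
\end{align*}
provided $c$ is small. In view of \eqref{trace}, this proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
The excess $P$ in Proposition \ref{p:dom} need not be small, since it replaces whatever mass $A$ carries on sets of small measure. We will move it onto a small set, and then remove the remaining error exactly.

Let $C_1\ge1$ be the constant of Lemma \ref{l:lusin}, and set
\[
\tau\doteq\frac{\eps^2}{16C_1},\qquad\eps_1\doteq\frac{\tau\eps^2}{64n}.
\]
As $\eps_1=c\,\eps^4$, our assumption allows us to apply Proposition \ref{p:dom} with $\eps_1$ in place of $\eps$. Let $\theta$ and $P$ be the resulting fields. The sets $\{|A|>8/\eps\}$ and $\{1-\theta>\tau\eps/8\}$ both have measure at most $\eps/8$, so $|\theta A-A|\le\tau$ outside a set of measure $\eps/4$.

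Choose $r$ so small that $|(\theta A)*\rho_r-\theta A|\le\tau$ outside a set of measure $\eps/8$. Apply Lemma \ref{l:lusin}(a) to $P*\rho_r\ge0$ with $\eta=\eps/8$, and call $Z$ the field it provides. Then
\[
B_1\doteq(\theta A)*\rho_r+(P*\rho_r+Z)-\eps_1\Id
\]
is divergence-free, has mean $\overline A$, and satisfies
\[
B_1\ge-2\tau\Id,\qquad|B_1|\le C\eps_1^{-2n-3}\eps^{-1}\le C\eps^{-8n-13},\qquad|\{|B_1-A|>4\tau\}|\le\frac\eps2 .
\]

Finally, apply Lemma \ref{l:lusin}(b) to $(A-B_1)\mathbf 1_{\{|A-B_1|\le4\tau\}}$ with $\eta=\eps/2$. We obtain a divergence-free field $Z'$ with zero mean and $|Z'|\le8C_1\tau/\eps=\eps/2$, such that $B_1+Z'=A$ outside a set of measure $\eps$. The field $B\doteq B_1+Z'+\eps\Id$ satisfies $B\ge(\eps/2-2\tau)\Id\ge0$, and has all the other required properties.
\qed

\begin{rem}
The term $\eps\Id$ cannot be omitted. Let $A=\frac12(1+\delta\sin2\pi x_1)\,e_1\otimes e_1$ with $\delta>0$ small. A positive field with the same mean has the form $b\,e_1\otimes e_1$. If it is divergence-free, then $b$ does not depend on $x_1$, so the field agrees with $A$ only on a null set.
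\end{rem}

\section{Young measures under an approximate constraint}\label{s:YM}

\subsection{Proof of Theorem \ref{t:YM}}
Let $\{g_i\}_i$ be a countable, uniformly dense subset of $C_c(\Sym^+(n))$. We apply \eqref{blow} to $A_k$, $|F_k|$, $|\sigma_k|$ and all the $g_i(A_k)$. For a.e.\ $a$ we obtain $\int_Qg(\tilde A_j)\,dx\to\langle\nu_a,g\rangle$ for every $g\in C_c(\Sym^+(n))$, and
\[
\dv\tilde A_j=\dv\tilde F_j+\tilde\sigma_j,\qquad\|\tilde F_j\|_{L^1(Q)}\to0,\qquad|\tilde\sigma_j|(Q)=O(R_j).
\]
Fix $\varphi$ and define $S_j$ by \eqref{Sj}. If $w$ is periodic with $|Dw|\le1$ and $w(0)=0$, then
\[
\int(S_j,Dw)\,dx=\int_Q(\tilde F_j,D(\varphi w))\,dx-\int_Q(\varphi w,d\tilde\sigma_j)-\int_Q\big(\tilde A_j-A(a),w\otimes D\varphi\big)\,dx .
\]
The first two terms tend to zero uniformly in $w$. So does the third, because the functions $w\otimes D\varphi$ form a compact subset of $C_0(Q)$. Hence $\|\dv S_j\|_{W^{-1,1}}\to0$.

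We apply Theorem \ref{t:main} to a fixed small multiple of $S_j$, with $\eps=\eps_j\to0$ slowly. This gives bounded, positive, divergence-free fields $B_j$ with $\overline{B_j}\to A(a)$ and $B_j-S_j\to0$ in measure. Thus, for $g\in C_c(\Sym^+(n))$,
\[
\limsup_{j\to\infty}\Big|\int g(B_j)\,dx-\langle\nu_a,g\rangle\Big|\le2\|g\|_\infty|Q\setminus\{\varphi=1\}| .
\]
Letting $\{\varphi=1\}$ exhaust $Q$ and taking a diagonal sequence, we get the first assertion.

If $f$ is Div-quasiconcave and $g\in C_c(\Sym^+(n))$ satisfies $0\le g\le f$, then
\[
\langle\nu_a,g\rangle=\lim_j\int g(B_j)\,dx\le\lim_jf(\overline{B_j})=f(A(a)).
\]
The second assertion follows by letting $g\uparrow f$.
\qed

\begin{rem}
Under \eqref{approx} one cannot replace $\langle\nu_x,f\rangle$ by the Lebesgue part of the weak-$*$ limit of $f(A_k)$. Let $E_k$ be $\frac1k\Z^n$-periodic sets with $0<|E_k|\to0$, and let $A_k\doteq|E_k|^{-\frac{n-1}n}\mathbf 1_{E_k}\Id$. Then $A_k\to0$ in $L^1$, while $\det^{\frac1{n-1}}A_k\weak1$.
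\end{rem}

\section{Upper semicontinuity in $X_p$}\label{s:usc}

\subsection{Positive correctors}
When the divergence is a measure, the following one-sided Sobolev estimate takes the place of Proposition \ref{p:mono}.

\begin{lem}\label{l:sob}
Let $1<q\le\infty$, and let $v$ be smooth and periodic with $\overline v=0$ and $\|e(v)_-\|_{L^q}\le1$. Then $\|e(v)\|_{L^1}\le C$. If $q=\infty$, then $|v|\le C$. If $q<\infty$, there is a positive periodic Lipschitz function $V$ with $|v|\le V$ and $\|V\|_{W^{1,q}}\le C(n,q)$.
\end{lem}
\begin{proof}
Let $g\doteq|e(v)_-|$. Since $\tr e(v)$ has zero mean, $\|e(v)\|_{L^1}\le2\int\tr e(v)_-\,dx\le C$, and so $\|v\|_{L^1}\le C$. For $\xi\in\mathbb S^{n-1}$ and $s\in(\frac12,1)$,
\[
(v(x),\xi)\le|v(x+s\xi)|+\int_0^1g(x+t\xi)\,dt .
\]
Taking the positive part and integrating in $\xi$ and $s$, we find
\[
|v(x)|\le C+C\int_{B_1}\frac{g(x+z)}{|z|^{n-1}}\,dz .
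\]
This settles the case $q=\infty$. For $q<\infty$ take $V\doteq C+C(1-\Delta)^{-1/2}g$. The kernel of $(1-\Delta)^{-1/2}$ is positive, integrable and at least $c|z|^{1-n}$ on $B_1$, and this operator maps $L^q$ to $W^{1,q}$ \cite[Ch.~V]{Ste}. The function $V$ is Lipschitz because $g$ is.
\end{proof}

We will apply Lemma \ref{l:sep} with $\mathcal V=\{e(v):v\in C^\infty(\T^n;\R^n)\}$. If $e(v)\not\equiv0$ then $e(v)_-\not\equiv0$, so we may normalize $\overline v=0$ and $\|e(v)_-\|_{L^q}=1$, where $\frac1p+\frac1q=1$. With this normalization there is $P_v\ge0$ such that
\begin{equation}\label{Pv}
\|P_v\|_{L^p}=1,\qquad\int(P_v,e(v))=-1 .
\end{equation}
For $p>1$ take $P_v=|e(v)_-|^{q-2}e(v)_-$. For $p=1$ take $P_v=e(v)_-(x_0)\delta_{x_0}$ at a maximum point $x_0$ of $|e(v)_-|$, and read the norm as the total variation.

\begin{prop}\label{p:CI}
Let $f\ge0$ be Div-quasiconcave and $A\in L^1(\T^n;\Sym^+(n))$. Let $S\ge A\,dx$ be a $\Sym^+(n)$-valued measure whose divergence is a measure. Then
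\[
\int f(A)\,dx\le f\big(S(\T^n)+C\|\dv S\|_{\mathcal M}\Id\big).
\]
\end{prop}
\begin{proof}
We first note that $f$ is non-decreasing. Given $e\in\mathbb Q^n$, choose $\xi\in\Z^n\setminus\{0\}$ orthogonal to $e$. Test \eqref{qc} with $X+h((\xi,x))\,e\otimes e$, where $h\ge0$ is smooth, $1$-periodic, has mean $1$ and vanishes outside a fraction $\eta$ of the period. This gives $(1-\eta)f(X)\le f(X+e\otimes e)$. Letting $\eta\to0$ and using the continuity of $f$, we get $f(X)\le f(Y)$ whenever $0\le X\le Y$.

By Lemma \ref{l:sob} with $q=\infty$, every normalized $v$ satisfies $S(e(v))\le m\doteq C\|\dv S\|_{\mathcal M}$. By \eqref{Pv}, Lemma \ref{l:sep} applies to $\{S+P:P\ge0,\ \|P\|_{\mathcal M}\le m\}$, and so this set contains a divergence-free measure $S+P$. Then
\[
\int f(A*\rho_r)\,dx\le\int f\big((S+P)*\rho_r\big)\,dx\le f\big(S(\T^n)+m\Id\big),
\]
and Fatou's lemma concludes the proof.
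\end{proof}

\begin{prop}\label{p:corr}
Let $1\le p<\infty$, and let $S_j\in X_p$ be such that $\{|S_j|^p\}_j$ is equi-integrable and
\[
\dv S_j=b_j+\sigma_j,\qquad b_j\rightharpoonup0\text{ in }L^1,\qquad\|\sigma_j\|_{\mathcal M}\to0 .
\]
Then, for large $j$, there are $0\le\theta_j\le1$ and $P_j\ge0$ with
\[
\dv(\theta_jS_j+P_j)=0,\qquad\int(1-\theta_j)\,dx\to0,\qquad\|P_j\|_{L^p}\to0 .
\]
If $p=1$, one can take $\theta_j\equiv1$, and the $P_j$ are measures with $\|P_j\|_{\mathcal M}\to0$.
\end{prop}
\begin{proof}
Let $p>1$ and fix $\eps>0$. Consider the convex and weakly compact set
\[
\mathcal C_j\doteq\Big\{\theta S_j+P:\ 0\le\theta\le1,\ \int(1-\theta)\,dx\le\eps,\ P\ge0,\ \|P\|_{L^p}\le\eps\Big\}.
\]
It suffices to show that $\mathcal C_j$ contains a divergence-free field for all large $j$. By Lemma \ref{l:sep} and \eqref{Pv}, this follows if, for $j$ large independently of $v$, every normalized $v$ admits such a $\theta$ with
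\begin{equation}\label{goal2}
\int\theta\,(S_j,e(v))\,dx\le\eps .
\end{equation}

Let $V$ be given by Lemma \ref{l:sob}, and set $\theta\doteq\min\{1,\lambda/V\}$ for some $\lambda>0$. Then
\[
|\theta v|\le\lambda,\qquad|v||D\theta|\le|DV|\mathbf 1_{\{V>\lambda\}},\qquad\int(1-\theta)\,dx\le|\{V>\lambda\}|\le\frac C\lambda .
\]
Testing $\dv S_j$ with the Lipschitz map $\theta v$, we obtain
\[
\int\theta\,(S_j,e(v))\,dx\le\Big|\int(\theta v,b_j)\,dx\Big|+\lambda\|\sigma_j\|_{\mathcal M}+C\|S_j\mathbf 1_{\{V>\lambda\}}\|_{L^p}.
\]
By equi-integrability we can fix $\lambda\ge C/\eps$, independent of $j$ and $v$, so that the last term is at most $\eps/2$. The maps $\theta v$ are then bounded in $L^\infty$. They are also precompact in $L^1$, since $\|e(\theta v)\|_{L^1}\le C$. As $\{b_j\}_j$ is equi-integrable and weakly null, the first term tends to zero uniformly in $v$. The second tends to zero as well, and \eqref{goal2} follows.

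For $p=1$ we have $|v|\le C$, and the same argument works with $\theta\equiv1$.
\end{proof}

Proposition \ref{p:corr} applies to the localized fields of Subsection \ref{s:loc}. To see this, let $A_k\rightharpoonup A$ in $X_p$ with $\{|A_k|^p\}_k$ equi-integrable. Along a subsequence, $(|A_k|^p-m)_+\rightharpoonup u_m$ in $L^1$ for each $m\in\N$, and $u_m\downarrow0$ a.e. Include these sequences and $|\dv A_k|$ in \eqref{blow}. For a.e.\ $a$ we get $\int_Q(|\tilde A_j|^p-m)_+\,dx\to u_m(a)$, so $\{|\tilde A_j|^p\}_j$ is equi-integrable on $Q$. Moreover $\tilde A_j\rightharpoonup A(a)$ in $L^1(Q)$ and $|\dv\tilde A_j|(Q)=O(R_j)$. Hence
\begin{equation}\label{divS}
\dv S_j=(\tilde A_j-A(a))D\varphi+\varphi\dv\tilde A_j
\end{equation}
has the required form.

\subsection{Proof of Theorem \ref{t:parts}}
We treat the three assertions in turn.

\step{1}{the growth bound}
Let $X\in\Sym^+(n)$ have eigenvalues $\lambda_i$, and set $m\doteq(1+|X|+\det^{\frac1{n-1}}X)^{-1}$. Since $\lambda_im\le1$ and $\prod_i(\lambda_im)\le m\le1$, there are $\ell_i\in[\lambda_im,1]$ with $\prod_i\ell_i=m$. Let $U$ be a box with sides of length $\ell_i/(2\sqrt n)$, parallel to the eigenvectors of $X$. It embeds in $\T^n$, and $|U|=cm$. The field $S\doteq X\mathbf 1_U$ satisfies
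\[
|\overline S|\le C,\qquad\|\dv S\|_{\mathcal M}\le C\sum_i\frac{\lambda_im}{\ell_i}\le C .
\]
Proposition \ref{p:CI} and the monotonicity of $f$ give $cm\,f(X)\le f(C\Id)$, which is \eqref{domin}. The same proposition shows that $\{f(A_k)\}_k$ is bounded in $L^1$.

\step{2}{the Lebesgue part}
Add $f(A_k)$ to the list in \eqref{blow}. Take $\varphi=1$ on an open cube $Q'\Subset Q$. By \eqref{divS} and Proposition \ref{p:corr} with $p=1$, there are measures $P_j\ge0$ with $\|P_j\|_{\mathcal M}\to0$ and $\dv(S_j+P_j)=0$. By Proposition \ref{p:CI},
\[
h(a)|Q'|=\lim_j\int_{Q'}f(\tilde A_j)\,dx\le\limsup_j\int f(S_j)\,dx\le\lim_jf\big(\overline{S_j}+P_j(\T^n)\big)=f(A(a)).
\]
Letting $Q'\uparrow Q$, we obtain $h(a)\le f(A(a))$.

\step{3}{the singular part}
By Serre's inequality and Proposition \ref{p:CI}, a subsequence of $\det^{\frac1{n-1}}A_k$ converges weakly-$*$ to a measure $\mu_0$. By \eqref{domin}, $h\,dx+\mu^s\le C_f\big((1+u)\,dx+\mu_0\big)$. Hence $\mu^s\le C_f\,\mu_0^s$, and Theorem \ref{t:DT} bounds $\mu_0^s$.
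\qed

\subsection{Proof of Theorem \ref{t:usc}}
The necessity of \eqref{qc} is seen by taking $A_k(x)=B(kx)$. For the converse, we may assume that $f(A_k)\rightharpoonup h$ in $L^1$, and we have to show $h\le f(A)$ a.e. If $p=1$, this is Theorem \ref{t:parts} for the non-negative integrand $f(X)+C(1+\tr X)$.

Let $p>1$, and add $f(A_k)$ to the list in \eqref{blow}. By \eqref{divS} and Proposition \ref{p:corr}, the positive divergence-free fields $B_j\doteq\theta_jS_j+P_j$ satisfy $\|B_j-S_j\|_{L^p}\to0$. By equi-integrability, $f(B_j)-f(S_j)\to0$ in $L^1$. Therefore
\[
\limsup_j\int f(S_j)\,dx\le\lim_jf(\overline{B_j})=f(A(a)).
\]
On the other hand $\int_Qf(\tilde A_j)\,dx\to h(a)$. Again by equi-integrability, $\sup_j\int_Q|f(S_j)-f(\tilde A_j)|\,dx\to0$ as $\{\varphi=1\}$ exhausts $Q$. Thus $h(a)\le f(A(a))$.
\qed

\subsection{Proof of Corollary \ref{c:fluid}}
Let $n=d+1$. Let $\psi\in C_c^\infty(\Omega)$ be non-negative, equal to $1$ near a given point, and supported in a cube of side less than $1$, which we regard as a subset of $\T^n$. The fields
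\[
A_k\doteq\psi\begin{pmatrix}\varrho_k&\varrho_ku_k^T\\ \varrho_ku_k&\varrho_ku_k\otimes u_k+\varrho_k^\gamma\Id\end{pmatrix}
\]
are positive semi-definite and bounded in $L^1$. They satisfy \eqref{approx} with $F_k=\psi\,\mathrm{diag}(0,\Sigma_k)$. Along a subsequence they generate a Young measure $\tilde\nu$ and converge weakly-$*$ to a measure $S$, with absolutely continuous part $A\,dx$, whose divergence is a measure.

Theorem \ref{t:YM} and Proposition \ref{p:CI} give $\langle\tilde\nu,\det^{1/d}\rangle\le\det^{1/d}A\in L^1$. Where $\psi=1$, the $A_k$ take values in the closed set $\{X\ge0:\det^{1/d}X=X_{11}^{\gamma+1/d}\}$, which therefore supports $\tilde\nu_{t,x}$. There $\nu_{t,x}$ is the image of $\tilde\nu_{t,x}$ under $X\mapsto X_{11}$, and the claim follows.
\qed

\appendix

\section{A Lusin-type lemma for divergence-free fields}\label{app}

Part (b) below is the analogue of the theorem of Alberti \cite{Alb} for gradients, and is proved by his iteration.

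\begin{lem}\label{l:lusin}
There is $C_1=C_1(n)$ such that the following holds for all $\eta\in(0,1)$ and $Y\in L^\infty(\T^n;\Sym(n))$.
\begin{enumerate}
\item[(a)] If $Y$ is continuous and $\tau>0$, there is a smooth, symmetric, divergence-free field $Z$ with $\overline Z=0$, $\|Z\|_{L^\infty}\le C_1\|Y\|_{L^\infty}/\eta$ and $|\{|Y+Z|>\tau\}|\le\eta$. If $Y\ge0$, then moreover $Y+Z\ge-\tau\Id$ everywhere.
\item[(b)] There is a continuous, symmetric, divergence-free field $Z$ with $\overline Z=0$, $\|Z\|_{L^\infty}\le C_1\|Y\|_{L^\infty}/\eta$ and $|\{Z\ne Y\}|\le\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $\|Y\|_{L^\infty}>0$.

(a) Divide $\T^n$ into cubes on which $Y$ oscillates by at most $\tau/2$. We construct $Z$ separately in each such cube $U$. Let $\sum_i\lambda_i\,\zeta_i\otimes\zeta_i$ be the spectral decomposition of a value of $Y$ in $U$, and choose unit vectors $\xi_i\perp\zeta_i$. Let $\chi\in C_c^\infty(U)$ satisfy $0\le\chi\le1$ and $|U\setminus\{\chi=1\}|\le\eta|U|/2$. Let $h$ be smooth and $1$-periodic, with mean $1$ and $0\le h\le8n/\eta$, vanishing outside an interval of length $\eta/(4n)$ in each period. Let $H$ be periodic with $H''=h-1$. For $N$ large, set $\psi_i\doteq\lambda_i\chi N^{-2}H(N(\xi_i,x))$ and
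\[
Z\doteq\sum_i\Big(\partial^2_{\xi_i\xi_i}\psi_i\;\zeta_i\otimes\zeta_i-\partial^2_{\xi_i\zeta_i}\psi_i\,(\zeta_i\otimes\xi_i+\xi_i\otimes\zeta_i)+\partial^2_{\zeta_i\zeta_i}\psi_i\;\xi_i\otimes\xi_i\Big).
\]
Each summand is divergence-free, compactly supported in $U$ and of zero mean. Uniformly in $U$,
\[
\sum_i\lambda_i\,\zeta_i\otimes\zeta_i+Z=\sum_i\lambda_i\big(1-\chi+\chi\,h(N(\xi_i,x))\big)\,\zeta_i\otimes\zeta_i+O(1/N).
\]
The sum on the right is bounded by $C\|Y\|_{L^\infty}/\eta$, and it is positive semi-definite if $Y$ is. It vanishes outside a set of measure $(\frac34\eta+o(1))|U|$. It remains to take $N$ large.

(b) By Lusin's theorem there is a continuous $Y_0$ with $\|Y_0\|_{L^\infty}\le\|Y\|_{L^\infty}$ which equals $Y$ outside a set of measure $\eta/2$. Given $Y_j$, apply (a) to $-Y_j$ with $\eta_j\doteq2^{-j-2}\eta$ and $\tau_j\doteq4^{-j-1}\|Y\|_{L^\infty}$, and call the result $Z_j$. Let $Y_{j+1}$ be the pointwise projection of $Y_j-Z_j$ onto the ball of radius $\tau_j$. Then $Y_{j+1}=Y_j-Z_j$ outside a set of measure $\eta_j$, and $\|Z_j\|_{L^\infty}\le C2^{-j}\|Y\|_{L^\infty}/\eta$. The uniformly convergent series $Z\doteq\sum_{j\ge0}Z_j$ has the required properties.
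\end{proof}

\end{document}
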